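\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fp}{F_\lambda^p(\G)}
\newcommand{\Fq}{F_\lambda^q(\G)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[K-theory invariance and subexponential growth]{A short proof of K-theory invariance for $L^p$-operator algebras of étale groupoids of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
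Austad, Ortega and Palmstrøm proved that the K-groups of the reduced $L^p$-operator algebra of an étale groupoid of strong subexponential growth do not depend on $p\in[1,\infty)$. Following an approach of Nica for groups, we give a short proof that works with compactly supported functions and rests on a Neumann series and polygonal approximation of paths. It applies to all étale groupoids of subexponential growth, which form a strictly larger class.
\end{abstract}

\maketitle

\section{Introduction}

Replacing Hilbert space by an $L^p$-space in the definition of an operator algebra leads to the class of $L^p$-operator algebras. The subject began with convolution algebras of groups in the work of Herz \cite{Herz} and was revived by Phillips; see \cite{Gardella} for a survey. An étale groupoid $\G$ gives one such algebra $\Fp$ for each $p\in[1,\infty)$, and $F^2_\lambda(\G)$ is its reduced $C^*$-algebra. The exponent matters: for $p\neq2$ the algebra can retain much more information about $\G$ than it does for $p=2$ \cite{CGT}.

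K-theory appears to be less sensitive. Independence of the exponent was established by Phillips for the $L^p$-Cuntz algebras \cite{Phillips}, and by Liao and Yu for a large class of groups \cite{LiaoYu}. Austad, Ortega and Palmstrøm proved it for $p>1$ and groupoids of polynomial growth with respect to a continuous length function \cite{AOP1}. The main theorem of their next paper \cite{AOP2} covers all $p\geq1$ and all groupoids of strong subexponential growth with respect to a locally bounded length function. We give a short proof of that theorem, under a weaker hypothesis.

\begin{introtheorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Let $\G$ be an étale groupoid of subexponential growth with respect to a locally bounded length function. Then $K_*(\Fp)\cong K_*(\Fq)$ for $*=0,1$ and all $p,q\in[1,\infty)$. In particular, this holds if the growth is strongly subexponential.
\end{introtheorem}

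The proof in \cite{AOP2} constructs a family of weighted convolution algebras and shows them to be spectrally invariant in $\Fp$ by an interpolation inequality. It then identifies their intersection as a Fréchet algebra independent of $p$, and applies a density theorem for K-theory. We construct no intermediate algebra, and the argument has two steps. First, a Neumann series shows that for a matrix $f$ over $C_c(\G)$, the invertibility of $1+f$ does not depend on $p$. Second, $K_1$ can be computed from these invertible matrices and polygonal paths between them, and such paths make no reference to a norm. The case of $K_0$ follows by Bott periodicity, the only K-theoretic result that we quote.

The method is due to Nica \cite{Nica}, whose paper is the closest earlier work. Adapting a homotopy argument of Bost \cite[Appendix]{Bost}, he showed that a comparison of K-groups needs spectral information only for matrices over a dense subalgebra. He applied this to $\ell^1\Gamma\subset C_r^*\Gamma$ for groups $\Gamma$ of subexponential growth \cite[Example 8.3]{Nica}. Our Proposition \ref{prop:K} is a nonunital form of his result \cite[Corollary 5.2 and Section 8.1]{Nica}, which we prove directly, and the use of an approximate inverse in Proposition \ref{prop:inv} follows \cite[Proposition 3.2]{Nica}. Estimating convolution powers by the size of their supports goes back to Hulanicki \cite{Hulanicki}; recent uses over groups include \cite{ChenWang,Flores}. Our contribution is to observe that these ideas apply to étale groupoids and to all exponents at once, and to reduce them to the argument below. To our knowledge, Theorem \ref{thm:intro} has not been recorded for groupoids in this generality.

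Section \ref{sec:prelim} fixes notation. The two steps of the proof occupy Sections \ref{sec:growth} and \ref{sec:K}, and the latter also treats the symmetrized algebras. Section \ref{sec:examples} gives groupoids covered by Theorem \ref{thm:intro} but not by the theorem of \cite{AOP2}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a nonempty locally compact Hausdorff étale groupoid with unit space $\G^{(0)}$ and range and source maps $r,s$. For a unit $u$ we put $\G_u=s^{-1}(u)$ and $\G^u=r^{-1}(u)$. A \emph{length function} is a map $\ell\colon\G\to[0,\infty)$ that vanishes on units and satisfies $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\leq\ell(x)+\ell(y)$. It is \emph{locally bounded} if it is bounded on each compact set.

The product and the $I$-norm on $C_c(\G)$ are
\[
(fg)(x)=\sum_{yz=x}f(y)g(z),\qquad
\|f\|_I=\sup_{u\in\G^{(0)}}\max\Big\{\sum_{x\in\G_u}|f(x)|,\ \sum_{x\in\G^u}|f(x)|\Big\}.
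\]
For $p\in[1,\infty)$, the regular representation $\lambda_u$ lets $f$ act on $\ell^p(\G_u)$ by the matrix $(f(xy^{-1}))_{x,y\in\G_u}$. The algebra $\Fp$ is the completion of $C_c(\G)$ in the submultiplicative norm
\[
\|f\|_p:=\sup_{u\in\G^{(0)}}\|\lambda_u(f)\|_{B(\ell^p(\G_u))}.
\]
Writing $\|\cdot\|_\infty$ for the supremum norm, we have the standard inequalities
\begin{equation}\label{eq:norms}
\|f\|_\infty\leq\|f\|_p\leq\|f\|_I .
\end{equation}
The first holds because $f(x)$ is a matrix entry of $\lambda_{s(x)}(f)$. The second is the Schur test, since every row and column of $\lambda_u(f)$ has $\ell^1$-norm at most $\|f\|_I$.

Let $A$ be a complex Banach algebra and let $A^+$ be $A$ with a unit adjoined. We norm $M_n(A)$ by the sum of the norms of the entries, which is again submultiplicative. Let $\GL_n(A)$ be the group of those elements of $1+M_n(A)$ that are invertible in $M_n(A^+)$. It is open in $1+M_n(A)$. With $\pi_0$ denoting the group of path components, and $SA=C_0(\R,A)$, we have
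\[
K_1(A)=\varinjlim\pi_0(\GL_n(A)),\qquad K_0(A)\cong K_1(SA).
\]
The first formula is the definition, the limit being taken along $v\mapsto\operatorname{diag}(v,1)$. The second is Bott periodicity. See \cite[Section 8.1 and Theorem 9.2.1]{Blackadar}.

\section{Growth of étale groupoids}\label{sec:growth}

Fix a locally bounded length function $\ell$ on $\G$, and put
\[
V(t):=\sup_{u\in\G^{(0)}}\big|\{x\in\G_u:\ell(x)\leq t\}\big|,\qquad t\geq0.
\]
Inversion preserves $\ell$, so replacing $\G_u$ by $\G^u$ gives the same function.

\begin{definition}[{\cite[Definition 3.1]{AOP2}}]
The growth of $\G$ with respect to $\ell$ is \emph{subexponential} if $V(t)^{1/t}\to1$ as $t\to\infty$. It is \emph{strongly subexponential} if $V(t)\leq C\exp(\alpha t^\beta)$ for all $t\geq0$, with constants $C,\alpha>0$ and $0<\beta<1$.
\end{definition}

Since $V\geq1$, the second condition implies the first. Growth enters the proof only through the next result.

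\begin{proposition}\label{prop:inv}
Suppose that $\G$ has subexponential growth with respect to $\ell$. Let $p,q\in[1,\infty)$ and $f\in M_n(C_c(\G))$. Then $1+f\in\GL_n(\Fp)$ if and only if $1+f\in\GL_n(\Fq)$.
\end{proposition}

\begin{proof}
If $a\in C_c(\G)$ vanishes wherever $\ell>t$, then \eqref{eq:norms} gives
\begin{equation}\label{eq:compare}
\|a\|_q\leq\|a\|_I\leq V(t)\|a\|_\infty\leq V(t)\|a\|_p .
\end{equation}
Let $h\in M_n(C_c(\G))$ satisfy $\|h\|_p<1$. As $\ell$ is locally bounded, there is $R\geq1$ such that the entries of $h$ vanish wherever $\ell>R$. By subadditivity of $\ell$, the entries of $h^k$ vanish wherever $\ell>kR$. Applying \eqref{eq:compare} to each entry and using the root test, we obtain
\[
\sum_{k\geq1}\|h^k\|_q\leq\sum_{k\geq1}V(kR)\,\|h\|_p^k<\infty,
\]
because $V(kR)^{1/k}\to1$. Hence $1-h\in\GL_n(\Fq)$.

Now suppose that $1+f\in\GL_n(\Fp)$. Approximate its inverse by $1+g$, with $g\in M_n(C_c(\G))$, so closely that
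\[
(1+f)(1+g)=1-h,\qquad(1+g)(1+f)=1-h',\qquad\|h\|_p,\ \|h'\|_p<1 .
\]
Both $h$ and $h'$ belong to $M_n(C_c(\G))$, so both products lie in $\GL_n(\Fq)$. Thus $1+f$ has a right and a left inverse in $M_n(\Fq^+)$, and so $1+f\in\GL_n(\Fq)$. The converse follows by exchanging $p$ and $q$.
\end{proof}

\section{Applications to K-theory}\label{sec:K}

It remains to see that the invertible matrices over a dense subalgebra determine the K-groups.

\begin{proposition}[cf.\ \cite{Nica}]\label{prop:K}
Let $A$ and $B$ be the completions of a complex algebra $D$ in two submultiplicative norms. Suppose that for every $n$ the same elements of $1+M_n(D)$ lie in $\GL_n(A)$ as in $\GL_n(B)$. Then $K_*(A)\cong K_*(B)$ for $*=0,1$.
\end{proposition}

\begin{proof}
Let $U_n\subset1+M_n(D)$ be this common set of invertible elements. For $v,w\in U_n$, write $v\sim w$ if $v$ and $w$ are joined by a finite chain of line segments contained in $U_n$. We claim that the inclusion $U_n\subset\GL_n(A)$ induces a bijection
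\begin{equation}\label{eq:polygon}
U_n/{\sim}\ \longrightarrow\ \pi_0(\GL_n(A)).
\end{equation}
The map is well defined because segments are continuous paths. It is onto because the path components of $\GL_n(A)$ are open in $1+M_n(A)$, where $1+M_n(D)$ is dense.

For injectivity, let $\gamma\colon[0,1]\to\GL_n(A)$ be a path from $v\in U_n$ to $w\in U_n$. By compactness there is $\varepsilon>0$ such that, for every $t$, the ball in $1+M_n(A)$ of radius $2\varepsilon$ about $\gamma(t)$ lies in $\GL_n(A)$. Choose $0=t_0<\dots<t_m=1$ with $\|\gamma(t_i)-\gamma(t_{i-1})\|<\varepsilon$. Then choose $v_i\in1+M_n(D)$ with $\|v_i-\gamma(t_i)\|<\varepsilon$, taking $v_0=v$ and $v_m=w$. The segment from $v_{i-1}$ to $v_i$ lies in $1+M_n(D)$ and in the ball about $\gamma(t_i)$, hence in $U_n$. So $v\sim w$, proving the claim.

The left side of \eqref{eq:polygon} is the same for $A$ and $B$. We therefore get bijections $\pi_0(\GL_n(A))\to\pi_0(\GL_n(B))$ sending $[v]$ to $[v]$ for $v\in U_n$. They respect products and the maps $v\mapsto\operatorname{diag}(v,1)$, since $U_nU_n\subset U_n$ and $\operatorname{diag}(U_n,1)\subset U_{n+1}$. Hence $K_1(A)\cong K_1(B)$.

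For $K_0$, let $D'$ be the algebra spanned by the functions $t\mapsto\varphi(t)d$ with $\varphi\in C_c(\R)$ and $d\in D$. Piecewise linear interpolation shows that $D'$ is dense in both $SA$ and $SB$. Since inversion is continuous, an element of $1+M_n(SA)$ is invertible exactly when its value at every $t\in\R$ is invertible, and likewise for $SB$. Elements of $1+M_n(D')$ take their values in $1+M_n(D)$, so the triple $SA$, $SB$, $D'$ again satisfies the hypothesis. Therefore
\[
K_0(A)\cong K_1(SA)\cong K_1(SB)\cong K_0(B).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be an étale groupoid of subexponential growth with respect to a locally bounded length function. Then $K_*(\Fp)\cong K_*(\Fq)$ for $*=0,1$ and all $p,q\in[1,\infty)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:inv}, Proposition \ref{prop:K} applies with $D=C_c(\G)$, $A=\Fp$ and $B=\Fq$.
\end{proof}

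The argument also recovers the result of \cite{AOP2} on the symmetrized algebra $F_\lambda^{p,*}(\G)$. This is the completion of $C_c(\G)$ in the norm $\max\{\|f\|_p,\|f^*\|_p\}$, where $f^*(x)=\overline{f(x^{-1})}$.

\begin{corollary}
Let $\G$ be as in Theorem \ref{thm:main}, and let $A$ be the completion of $C_c(\G)$ in any submultiplicative norm with $\|\cdot\|_\infty\leq\|\cdot\|\leq\|\cdot\|_I$. Then $K_*(A)\cong K_*(C_r^*(\G))$ for $*=0,1$. This applies to the $I$-norm completion and to $F_\lambda^{p,*}(\G)$ for every $p\in[1,\infty)$.
\end{corollary}

\begin{proof}
The proof of Proposition \ref{prop:inv} uses only that the two norms are submultiplicative and satisfy \eqref{eq:norms}. It thus applies to $\|\cdot\|$ and $\|\cdot\|_2$, and Proposition \ref{prop:K} gives the isomorphism. The symmetrized norm satisfies \eqref{eq:norms} because the involution preserves $\|\cdot\|_\infty$ and $\|\cdot\|_I$.
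\end{proof}

\section{Examples}\label{sec:examples}

Many groupoids of strong subexponential growth are described in \cite[Section 5]{AOP2}. We add examples for which the weaker hypothesis is needed.

\begin{example}
By a theorem of Bartholdi and Erschler \cite{BE}, there is a finitely generated group $\Gamma$ whose growth function is equivalent, up to linear rescaling of $t$, to $\exp(t/\log t)$. Let $\Gamma$ act on a nonempty compact Hausdorff space $X$, and give $\G=\Gamma\ltimes X$ the length function $\ell(\gamma,x)=|\gamma|$, the word length for a finite symmetric generating set $S$. Then $V$ is the growth function of $\Gamma$. It is subexponential, so Theorem \ref{thm:main} applies, but it is not strongly subexponential.

No change of length function helps. If $\ell'$ is a locally bounded length function, it is bounded by some $M>0$ on the compact set $S\times X$, and subadditivity gives $\ell'\leq M\ell$. Its growth function therefore satisfies $V'(Mt)\geq V(t)$, and is not strongly subexponential either.
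\end{example}

\end{document}
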